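\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{setup}[subsection]{}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\VF}[1]{\mathfrak{X}^{#1}_\mu}
\newcommand{\ez}{\bm{\eta}_0}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\title{A pathwise proof of the no-loss-no-gain theorem for stochastic Euler equations}
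\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brze\'zniak, Maurelli and Schmeding studied the Euler equations with additive noise as a stochastic differential equation on a manifold of Sobolev diffeomorphisms. They obtained maximal solutions, a no-loss-no-gain theorem, and the equivalence with the Eulerian form. We give a short proof of all three results under the same hypotheses, on compact manifolds with or without boundary. One integration by parts turns the stochastic equation into a right-invariant ordinary differential equation for each path of the noise. The no-loss-no-gain theorem then follows from one commutator identity and Gronwall's lemma, without differentiating solutions with respect to their initial values.
\end{abstract}

\tableofcontents

\section{Introduction}

Arnold \cite{Ar66} recognised the motions of an ideal fluid as geodesics on a group of volume preserving diffeomorphisms. Ebin and Marsden \cite{EM70} showed that, for diffeomorphisms of Sobolev class $H^s$, the geodesic equation is an ordinary differential equation (ODE) with a smooth right-hand side. Their no-loss-no-gain theorem adds that the lifetime of a solution does not depend on the index $s$ in which it is constructed. Maurelli, Modin and Schmeding \cite{MMS} introduced a random force into this framework, and Brze\'zniak, Maurelli and Schmeding \cite{BMS} proved the three theorems recalled below. Our aim is a simpler proof of these theorems.

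Let $K$ be a compact oriented Riemannian manifold of dimension $d$, possibly with smooth boundary, and let $\mu$ be its volume form. The state of the fluid is a pair $\eta=(\Phi,V)\in T\Diff^s_\mu(K)$ of particle positions and velocities. It evolves by the Stratonovich equation
\begin{equation}\label{eq:L}
 \mathrm{d}\eta_t=B(\eta_t)\dd t+\Sigma(\eta_t)\bullet \mathrm{d}W_t,\qquad \eta_0=\ez .
\end{equation}
Here $B$ is the geodesic spray of the $L^2$-metric, $W$ is a Wiener process in the divergence free vector fields of class $H^r$, and $\Sigma(\eta)w$ is the vertical lift of $w\circ\Phi$. Throughout, $s>d/2+1$ is an integer, as in \cite{BMS}. The first result is made precise in Theorem \ref{thm:A}.\medskip

\noindent\textbf{Theorem A (Maximal solutions)}
\emph{If $r\ge s+2$, then for every $\ez\in T\Diff^s_\mu(K)$ equation \eqref{eq:L} has a maximal solution $(\eta_t)_{t\in[0,\tau)}$, and every local solution is a restriction of it.}\medskip

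The central result compares two Sobolev indices; see Theorem \ref{thm:B}.\medskip

\noindent\textbf{Theorem B (Stochastic no-loss-no-gain)}
\emph{If $r\ge s+3$ and $\ez\in T\Diff^{s+1}_\mu(K)$, then the maximal solutions of \eqref{eq:L} in $T\Diff^{s}_\mu(K)$ and in $T\Diff^{s+1}_\mu(K)$ have the same lifetime and coincide.}\medskip

The third result, Theorem \ref{thm:C}, concerns the Eulerian form
\begin{equation}\label{eq:E}
 \mathrm{d}u_t+\Pi\nabla_{u_t}u_t\dd t=\mathrm{d}W_t,
\end{equation}
where $\Pi$ is the Leray projection.\medskip

\noindent\textbf{Theorem C}
\emph{If $r\ge s+2$, then $(\Phi,V)\mapsto V\circ\Phi^{-1}$ is a one-to-one correspondence between the $H^s$ solutions of \eqref{eq:L} with $\Phi_0=\id$ and the $H^s$ solutions of \eqref{eq:E}.}\medskip

The proof of Theorem B in \cite{BMS} follows the symmetry argument of \cite{EM70}, in which a spatial derivative of the solution is identified with a derivative with respect to the initial value (see also \cite{BM20,Br17}). For a stochastic equation on an infinite-dimensional manifold this takes substantial preparation. One has to construct maximal solutions, confine them to compact sets with high probability, extend the coefficients near these sets, and prove differentiability in probability. Theorem C is obtained there from two regularisation arguments and a theorem on flows of Sobolev vector fields.

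We need none of these steps. The noise does not enter the equation for $\Phi$, so $\Phi$ is $C^1$ in time and
\[
 \int_0^t (\mathrm{d}W)\circ\Phi=W_t\circ\Phi_t-\int_0^t (DW\circ\Phi)V\dd\theta .
\]
Hence $(\Phi,V-W\circ\Phi)$ solves an ODE, and Theorem A reduces to the Picard--Lindel\"of theorem. This ODE is right-invariant, so a solution can be continued whenever its Eulerian velocity has a limit. That criterion yields Theorem B by means of a linear Gronwall estimate along particle paths, and Theorem C by means of $L^2$-uniqueness. The estimate also controls normal derivatives at $\partial K$, which the symmetry argument does not reach directly (Remark \ref{rem:boundary}).

The individual devices are classical. The change of variables is an instance of the Doss--Sussmann transformation \cite{Do77,Su78}. Subtracting additive noise is a standard step at the Eulerian level, see for example \cite{BF99}. A Lagrangian treatment of randomly forced Euler equations in H\"older classes on $\R^d$ appears in \cite{MV00}, and a flow transformation for transport noise in \cite{BFM16}. The pressure estimate goes back to Bourguignon and Brezis \cite{BB74} and Temam \cite{Te75}. Propagating regularity by a bound that is linear in the highest norm is familiar from \cite{BKM84} and, for stochastic Euler equations in Euclidean domains, from \cite{GHV14}. Our contribution is to combine these devices on $T\Diff^s_\mu(K)$.

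Like \cite{BMS}, we take the manifold structure, the regularity of composition and the smoothness of $B$ from the deterministic theory; they are stated in \ref{setup:EM}. We use no result of \cite{BMS}, no existence theorem for stochastic equations, and no deterministic no-loss-no-gain theorem. Our argument does rely on the noise being additive and on the form of the pressure. It therefore does not replace the general theory of stochastic equations on Hilbert manifolds that is also developed in \cite{BMS}.

Section \ref{sec:prelim} collects the deterministic background. Theorems A, B and C are proved in Sections \ref{sec:max}, \ref{sec:nlng} and \ref{sec:euler}, respectively.

\subsection*{Notation and conventions}
\addcontentsline{toc}{subsection}{Notation and conventions}

\begin{setup}[Probability]
We work on a filtered probability space satisfying the usual conditions. A stopping time $\tau>0$ is \emph{accessible} if there are stopping times $\tau_n<\tau$ with $\tau_n\nearrow\tau$. A process on $[0,\tau)$ is \emph{admissible} if it is adapted and has continuous paths. The variable of time integration is $\theta$, and it is often omitted from integrands.
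\end{setup}

\begin{setup}[Ambient coordinates]
Let $\widetilde K$ be the double of $K$, or $K$ itself if $\partial K=\emptyset$. Fix a smooth embedding $\widetilde K\subseteq\R^m$, not necessarily isometric. Maps into $K$ and vector fields on $K$ then become $\R^m$-valued functions. We put $H^k=H^k(K,\R^m)$ and write $\|\cdot\|_k$ for Sobolev norms. The closed subspace of divergence free vector fields tangent to $\partial K$ is $\VF{k}\subseteq H^k$, and $\Pi$ is the $L^2$-orthogonal projection onto the $L^2$-closure of this space. The derivative of a function $f$ along a vector field $u$ is $\partial_uf=Df(u)$. It is related to the Levi-Civita connection by
\[
 \partial_uv=\nabla_uv+S(u,v),
\]
where the smooth $\R^m$-valued tensor $S$ is the Hessian of the embedding.
\end{setup}

\section{Preliminaries on Sobolev diffeomorphisms}\label{sec:prelim}

\subsection*{The Ebin--Marsden setting}
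\addcontentsline{toc}{subsection}{The Ebin--Marsden setting}

\begin{setup}\label{setup:EM}
Let $k>d/2+1$ be an integer. Then $H^k\subseteq C^1(K,\R^m)$, and $H^{k-1}(K,\R)$ is an algebra. Write $\D^k=\Diff^k_\mu(K)$. We use the following classical facts.
\begin{itemize}
\item[(D1)] $\D^k$ is a topological group and a smooth embedded submanifold of $H^k$. Its tangent bundle is the embedded submanifold
\[
 M^k=\{(\Phi,u\circ\Phi)\mid \Phi\in\D^k,\ u\in\VF{k}\}\subseteq H^k\times H^k .
\]
See \cite{EM70}, and \cite{Pa68} for the submanifold $H^k(K,\widetilde K)\subseteq H^k$.

\item[(D2)] For $j\ge0$, the composition $H^{k+j}\times\D^k\to H^k$, $(f,\Phi)\mapsto f\circ\Phi$, is of class $C^j$. If $j\geq1$, its derivative with respect to $\Phi$ in the direction $u\circ\Phi$ is $(\partial_uf)\circ\Phi$. See \cite{EM70} and \cite[Theorem 1.2]{IKT13}.\footnote{The latter reference treats closed manifolds, and the case with boundary reduces to it. Composition with a fixed diffeomorphism is bounded and linear on $H^k$, so it suffices to consider $\Phi$ near $\id$. Let $\mathcal E$ be a Sobolev extension operator from $K$ to $\widetilde K$, and let $\rho$ be a tubular retraction onto $\widetilde K$. Then $\widetilde\Phi=\rho\circ(\id+\mathcal E(\Phi-\id))$ is an $H^k$-diffeomorphism of $\widetilde K$ depending smoothly on $\Phi$, and $f\circ\Phi=((\mathcal Ef)\circ\widetilde\Phi)|_K$.}

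\item[(D3)] The spray of the $L^2$-metric is a smooth vector field $B$ on $M^k$, given by
\[
 B(\Phi,u\circ\Phi)=\bigl(u\circ\Phi,\;Q(u)\circ\Phi\bigr),\qquad Q(u):=\partial_uu-\Pi\nabla_uu .
\]
See \cite[Theorem 11.1 and Proposition 14.2]{EM70}. In particular, $Q\colon\VF{k}\to H^k$ is continuous.
\end{itemize}
\end{setup}

\subsection*{An estimate for the pressure}
\addcontentsline{toc}{subsection}{An estimate for the pressure}

We recall two standard inequalities, for integers $j\ge0$. The first is the product estimate \cite[Chapter 13, \S3]{Ta}
\begin{equation}\label{eq:product}
 \|fg\|_j\le C\bigl(\|f\|_{L^\infty}\|g\|_j+\|f\|_j\|g\|_{L^\infty}\bigr).
\end{equation}
The second is regularity for the Neumann problem \cite[Chapter 5, \S7]{Ta}. Let $\nu$ be a smooth vector field on $K$ that extends the outer unit normal. If $q$ is a weak solution of $\Delta q=f$ in $K$ with $\partial_\nu q=b$ on $\partial K$, where $f\in H^j(K,\R)$ and $b\in H^{j+1}(K,\R)$, then
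\begin{equation}\label{eq:neumann}
 \|\grad q\|_{j+1}\le C\bigl(\|f\|_j+\|b\|_{j+1}\bigr).
\end{equation}
If $\partial K=\emptyset$, all boundary terms are omitted.

\begin{lem}\label{lem:pressure}
For $u\in\VF{s+1}$ we have $\|Q(u)\|_{s+1}\le C\|u\|_s\|u\|_{s+1}$.
\end{lem}

\begin{proof}
The Helmholtz decomposition gives $\nabla_uu-\Pi\nabla_uu=\grad q$, so $Q(u)=S(u,u)+\grad q$. Since $\operatorname{div}u=0$,
\[
 \Delta q=\operatorname{div}\nabla_uu=\operatorname{tr}\bigl((\nabla u)^2\bigr)+\operatorname{Ric}(u,u).
\]
On $\partial K$ we differentiate $\langle u,\nu\rangle=0$ along the tangential field $u$ and find
\[
 \partial_\nu q=\langle\nabla_uu,\nu\rangle=-\langle u,\nabla_u\nu\rangle .
\]
Thus $\Delta q$ is a quadratic expression in $(u,\nabla u)$ with smooth coefficients, while $S(u,u)$ and the boundary datum are quadratic in $u$ alone. Now \eqref{eq:product} and \eqref{eq:neumann} give $\|Q(u)\|_{s+1}\le C\|u\|_{C^1}\|u\|_{s+1}$, and $\|u\|_{C^1}\le C\|u\|_s$.
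\end{proof}

\section{Random ODEs: local well-posedness and maximal existence}\label{sec:max}

In this section $r\ge s+2$, and we abbreviate $E=\VF{r}$, $M=M^s$ and $H=H^s\times H^s$. Let $W$ be an $E$-valued Wiener process for the given filtration. Let $(e_n)$ be an orthonormal basis of its reproducing kernel Hilbert space, so that $\sum_n\|e_n\|_E^2<\infty$.

\subsection*{The stochastic equation in Lagrangian form}
\addcontentsline{toc}{subsection}{The stochastic equation in Lagrangian form}

The additive group of $E$ acts on $M$ by
\[
 \Theta_w(\Phi,V):=(\Phi,V+w\circ\Phi).
\]
By (D2), the map $\Theta\colon E\times M\to M$ is $C^2$. The diffusion coefficient of \eqref{eq:L} is the generator of this action,
\[
 \Sigma(\Phi,V)w=(0,w\circ\Phi),
\]
so it is $C^1$ with respect to the operator norm. We use the notion of solution of \cite{MMS,BMS}, which follows \cite{El82}.

\begin{defn}\label{def:solution}
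A \emph{local solution} of \eqref{eq:L} in $M$ is an admissible $M$-valued process $\eta$ on $[0,\sigma)$, where $\sigma$ is an accessible stopping time, with the following property. For every $C^2$ map $h$ from $M$ to a separable Hilbert space, almost surely for all $t<\sigma$,
\begin{equation}\label{eq:def}
 h(\eta_t)=h(\ez)+\int_0^t Dh\,B(\eta)\dd\theta+\int_0^t Dh\,\Sigma(\eta)\dd W
 +\frac12\int_0^t\sum_n(\Sigma_{e_n}^2h)(\eta)\dd\theta .
\end{equation}
Here $\Sigma_wh:=Dh\,\Sigma(\cdot)w$ is the derivative of $h$ along the vector field $\Sigma(\cdot)w$.
\end{defn}

\begin{thm}\label{thm:A}
Let $s>d/2+1$, $r\ge s+2$ and $\ez\in M^s$. There is a local solution $(\eta_t)_{t\in[0,\tau)}$ of \eqref{eq:L} such that every local solution $(\eta'_t)_{t\in[0,\sigma)}$ satisfies, almost surely, $\sigma\le\tau$ and $\eta'=\eta$ on $[0,\sigma)$. In particular, local uniqueness holds and $\eta$ is the unique maximal solution.
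\end{thm}

We first check that a single test function suffices in Definition \ref{def:solution}. This is the usual passage to ambient coordinates.

\begin{lem}\label{lem:ambient}
An admissible $M$-valued process $\eta$ on $[0,\sigma)$ is a local solution if and only if it satisfies the It\^o equation
\begin{equation}\label{eq:ito}
 \eta_t=\ez+\int_0^tB(\eta)\dd\theta+\int_0^t\Sigma(\eta)\dd W\qquad\text{in }H .
\end{equation}
\end{lem}

\begin{proof}
The integral curves of $\Sigma(\cdot)w$ are the straight lines $\lambda\mapsto\eta+\lambda\Sigma(\eta)w$. Therefore
\begin{equation}\label{eq:line}
 (\Sigma_w^2h)(\eta)=\frac{\mathrm{d}^2}{\mathrm{d}\lambda^2}\Big|_{\lambda=0}h\bigl(\eta+\lambda\Sigma(\eta)w\bigr).
\end{equation}
This vanishes when $h$ is the inclusion $M\to H$, and then \eqref{eq:def} is \eqref{eq:ito}.

Conversely, assume \eqref{eq:ito} and let $h$ be $C^2$. Submanifold charts and a smooth partition of unity \cite[II, \S3]{La99} extend $h$ to a $C^2$ map $\tilde h$ on an open set $O\subseteq H$ containing $M$. Apply It\^o's formula to $\tilde h(\eta)$.\footnote{It\^o's formula holds for all $C^2$ maps between separable Hilbert spaces, without bounds on the derivatives \cite[Theorem 2.4]{BNVW08}. For a map defined on $O$, multiply by a smooth cut-off and stop the process when its distance to $H\setminus O$ reaches $1/n$.} The second order term has the integrand $\frac12\sum_nD^2\tilde h(\eta)[\Sigma(\eta)e_n,\Sigma(\eta)e_n]$. By \eqref{eq:line}, the result is \eqref{eq:def}.
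\end{proof}

\subsection*{Removing the stochastic integral}
\addcontentsline{toc}{subsection}{Removing the stochastic integral}

For $w\in E$, let $Z_w$ be the pullback of the spray under $\Theta_w$:
\[
 Z_w:=T\Theta_{-w}\circ B\circ\Theta_w .
\]
This is a vector field on $M$. Since $\Theta$ is $C^2$ and $B$ is smooth, $(w,\xi)\mapsto Z_w(\xi)$ is $C^1$. By (D2) and (D3),
\begin{equation}\label{eq:Z}
 Z_w(\Phi,v\circ\Phi)=\bigl(u\circ\Phi,\;(Q(u)-\partial_uw)\circ\Phi\bigr),\qquad u:=v+w .
\end{equation}

\begin{prop}\label{prop:DS}
An admissible $M$-valued process $\eta$ on $[0,\sigma)$ is a local solution of \eqref{eq:L} if and only if, almost surely, $\xi_t:=\Theta_{-W_t}(\eta_t)$ is a $C^1$ solution on $[0,\sigma)$ of
\[
 \dot\xi_t=Z_{W_t}(\xi_t),\qquad \xi_0=\ez .
\]
\end{prop}

\begin{proof}
Write $\eta=(\Phi,V)$ and $V=u\circ\Phi$. The first component of \eqref{eq:ito} and the first component of the ODE both say that $\dot\Phi=V$, so we may assume this. Define $R_t\in\mathscr L(E,H^s)$ by $R_tw=w\circ\Phi_t$. Composition is $C^2$ on $E\times\D^s$ and linear in $w$. Hence the adapted process $R$ has $C^1$ paths in operator norm, with $\dot R_tw=(\partial_{u_t}w)\circ\Phi_t$.

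For a partition $(t_i)$ of $[0,t]$, summation by parts gives
\[
 \sum_iR_{t_i}(W_{t_{i+1}}-W_{t_i})=R_tW_t-\sum_i(R_{t_{i+1}}-R_{t_i})W_{t_{i+1}} .
\]
Stop $R$ along a sequence announcing $\sigma$ and let the mesh tend to zero. The left side converges in probability and the right side converges pathwise. By continuity in $t$ we obtain, almost surely for all $t<\sigma$,
\[
 \int_0^tR\dd W=W_t\circ\Phi_t-\int_0^t(\partial_uW)\circ\Phi\dd\theta .
\]
The second component of \eqref{eq:ito} is therefore equivalent to
\[
 V_t-W_t\circ\Phi_t=V_0+\int_0^t\bigl(Q(u)-\partial_uW\bigr)\circ\Phi\dd\theta .
\]
The integrand is continuous in $H^s$, so by \eqref{eq:Z} this is the second component of the ODE. Lemma \ref{lem:ambient} concludes the proof.
\end{proof}

\begin{setup}[The pathwise equation]\label{setup:ODE}
Let $\mathscr P=C([0,\infty),E)$, a Polish space under locally uniform convergence. For $w\in\mathscr P$ consider
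\begin{equation}\label{eq:ODE}
 \dot\xi_t=Z_{w_t}(\xi_t),\qquad\xi_0=\ez .
\end{equation}
In charts, the right-hand side is continuous in $(t,w,\xi)$ and locally Lipschitz in $\xi$, locally uniformly in $(t,w)$. The Picard--Lindel\"of theorem with parameters (cf.\ \cite[IV, \S\S1--2]{La99}) thus gives a unique maximal solution $\xi(w)$ on an interval $[0,\tau(w))$ with $\tau(w)>0$. It also shows that
\[
 U:=\{(t,w)\in[0,\infty)\times\mathscr P\mid t<\tau(w)\}
\]
is open and that $(t,w)\mapsto\xi_t(w)$ is continuous on $U$. By uniqueness and local existence, both the condition $t<\tau(w)$ and the value $\xi_t(w)$ depend only on $w|_{[0,t]}$.
\end{setup}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\tau=\tau(W)$ and $\eta_t=\Theta_{W_t}(\xi_t(W))$. The process $Y_t=(t,W_{\cdot\wedge t})$ is continuous and adapted, and by \ref{setup:ODE} it lies in the open set $U$ exactly when $t<\tau$. So $\tau$ is an accessible stopping time, announced by
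\[
 \tau_n=n\wedge\inf\{t\ge0\mid\dist(Y_t,U^c)\le1/n\}.
\]
On $\{t<\tau\}$ the value $\eta_t$ is a continuous function of $Y_t$, so $\eta$ is admissible. By Proposition \ref{prop:DS} it is a local solution.

If $\eta'$ is a local solution on $[0,\sigma)$, the same proposition shows that $\Theta_{-W}(\eta')$ almost surely solves \eqref{eq:ODE} with $w=W$. It is therefore a restriction of $\xi(W)$.
\end{proof}

\section{The no-loss-no-gain theorem}\label{sec:nlng}

We now compare the equation on $M^s$ with the equation on $M^{s+1}$. If $r\ge s+3$, Section \ref{sec:max} applies to both.

\begin{thm}\label{thm:B}
Let $s>d/2+1$, $r\ge s+3$ and $\ez\in M^{s+1}$. Let $(\eta_t)_{t\in[0,\tau)}$ be the maximal solution of \eqref{eq:L} in $M^s$. Then, almost surely, $t\mapsto\eta_t$ is a continuous map from $[0,\tau)$ to $M^{s+1}$, and $\eta$ is the maximal solution of \eqref{eq:L} in $M^{s+1}$.
\end{thm}

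The proof is deterministic and works for every continuous path of the noise. It has three steps.
\begin{itemize}
\item The field $v=u-w$ solves a transport equation whose source term loses no derivatives of $u$ (Lemma \ref{lem:transport}).
\item A solution can be continued whenever $v$ has a limit (Lemma \ref{lem:continuation}).
\item Differentiating the transport equation once shows that $v$ has a limit in $H^{s+1}$, as long as the $H^s$ solution exists.
\end{itemize}
In both lemmas, $k>d/2+1$, $r\ge k+2$, $w\in\mathscr P$, and $\xi=(\Phi,v\circ\Phi)$ is the maximal solution of \eqref{eq:ODE} in $M^k$. We write $[0,T)$ for its interval of existence and put $u=v+w$.

\begin{lem}\label{lem:transport}
We have $v\in C([0,T),\VF{k})\cap C^1([0,T),H^{k-1})$ and $\dot\Phi=u\circ\Phi$. Moreover,
\begin{equation}\label{eq:transport}
 \partial_tv+\partial_uv=Q(u)-\partial_uw,\qquad\text{that is,}\qquad\partial_tv=-\Pi\nabla_uu .
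\end{equation}
\end{lem}

\begin{proof}
Continuity of $v=(v\circ\Phi)\circ\Phi^{-1}$ follows from (D1) and (D2). Both $\Phi$ and $v\circ\Phi$ are $C^1$ curves in $H^k\subseteq C^1(K,\R^m)$, so they are $C^1$ functions of $(t,x)$. By the inverse function theorem for $(t,x)\mapsto(t,\Phi_t(x))$, the same is true of $v$ in the interior of $[0,T)\times K$. There, \eqref{eq:Z} and the chain rule give \eqref{eq:transport}. The terms $\partial_uv$, $Q(u)$ and $\partial_uw$ are continuous curves in $H^{k-1}$. Integrating in time therefore shows that $v$ is a $C^1$ curve in $H^{k-1}$ and that \eqref{eq:transport} holds in this space.
\end{proof}

\begin{lem}\label{lem:continuation}
If $T<\infty$, then $v_t$ has no limit in $\VF{k}$ as $t\nearrow T$.
\end{lem}

\begin{proof}
Suppose that $v_t\to v_*$. Local existence times are uniform near $(T,(\id,v_*))$. So for $t_0<T$ close to $T$, the equation $\dot\zeta_t=Z_{w_t}(\zeta_t)$ has a solution with $\zeta_{t_0}=(\id,v_{t_0})$ that exists beyond time $T$. Right composition with $\Phi_{t_0}$ is a bounded linear map of $H^k\times H^k$. It preserves $M^k$ and, by \eqref{eq:Z}, commutes with every $Z_{w_t}$. Hence $\zeta_t\circ\Phi_{t_0}$ solves the same equation, with value $\xi_{t_0}$ at time $t_0$. This continues $\xi$ beyond $T$, a contradiction.
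\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $w\in\mathscr P$. Let $\tau$ and $T$ be the lifetimes of the maximal solutions of \eqref{eq:ODE} in $M^s$ and $M^{s+1}$, respectively. Formula \eqref{eq:Z} does not involve the Sobolev index. So the second solution is a restriction of the first, which we write as $(\Phi,v\circ\Phi)$, and $T\le\tau$. By the construction in the proof of Theorem \ref{thm:A}, it suffices to show that $T=\tau$.

Assume that $T<\tau$. Then $\|u_t\|_s$, $\|v_t\|_s$ and $\|w_t\|_{s+2}$ are bounded on $[0,T]$. The curves $\Phi_t$ and $\Phi_t^{-1}$ are continuous in $\D^s$ on this compact interval, so (D2) and the uniform boundedness principle give
\begin{equation}\label{eq:uniform}
 C^{-1}\|f\|_s\le\|f\circ\Phi_t\|_s\le C\|f\|_s,\qquad f\in H^s,\quad t\in[0,T].
\end{equation}
From now on, constants may depend on these bounds and on $\ez$, but not on $t$.

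Choose smooth vector fields $X_1,\dots,X_N$ that span every tangent space of $K$. They need not be divergence free or tangent to $\partial K$. Then $\|f\|_s+\sum_i\|\partial_{X_i}f\|_s$ is an equivalent norm on $H^{s+1}$. Let $X$ be one of these fields. On $[0,T)$, Lemma \ref{lem:transport} holds with $k=s+1$, so $\partial_Xv$ is continuous in $H^s$ and $C^1$ in $H^{s-1}$. In particular, it is a $C^1$ function of $(t,x)$. Applying $\partial_X$ to \eqref{eq:transport} gives
\[
 (\partial_t+\partial_u)\,\partial_Xv=G,\qquad G:=\partial_X\bigl(Q(u)-\partial_uw\bigr)+\partial_{[u,X]}v .
\]
Integrating along the particle paths, we get
\begin{equation}\label{eq:key}
 (\partial_Xv_t)\circ\Phi_t=(\partial_Xv_0)\circ\Phi_0+\int_0^tG\circ\Phi\dd\theta,\qquad t<T .
\end{equation}
The integrand is continuous in $H^s$, so this is an identity in $H^s$. The bracket $[u,X]$ is linear in $(u,\nabla u)$ with smooth coefficients. Lemma \ref{lem:pressure}, the estimate \eqref{eq:product} and the embedding $H^s\subseteq C^1$ therefore yield
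\begin{equation}\label{eq:G}
\begin{aligned}
 \|G\|_s&\le C\bigl(\|u\|_s\|u\|_{s+1}+\|u\|_{s+1}\|w\|_{s+2}+\|u\|_s\|v\|_{s+1}+\|u\|_{s+1}\|v\|_s\bigr)\\
 &\le C\bigl(1+\|v\|_{s+1}\bigr).
\end{aligned}
\end{equation}
Take $H^s$-norms in \eqref{eq:key}, use \eqref{eq:uniform}, and sum over $X=X_1,\dots,X_N$. The result is
\[
 \|v_t\|_{s+1}\le C+C\int_0^t\|v\|_{s+1}\dd\theta,\qquad t<T .
\]
By Gronwall's lemma, $\|v_t\|_{s+1}$ is bounded on $[0,T)$.

By \eqref{eq:uniform} and \eqref{eq:G}, the integrand in \eqref{eq:key} is now bounded in $H^s$. So $(\partial_Xv_t)\circ\Phi_t$ converges in $H^s$ as $t\nearrow T$. Since $\Phi_t^{-1}\to\Phi_T^{-1}$ in $\D^s$, it follows from (D2) that $\partial_Xv_t$ converges in $H^s$. This holds for each $X_i$, and $v_t\to v_T$ in $H^s$. Thus $v_t$ converges in $\VF{s+1}$, which contradicts Lemma \ref{lem:continuation} with $k=s+1$.
\end{proof}

\begin{rem}[on the boundary]\label{rem:boundary}
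The symmetry argument controls derivatives along generators of flows in $\D^s$, and such generators are tangent to $\partial K$. These derivatives alone do not detect $H^{s+1}$-regularity up to the boundary. For instance, in a boundary chart $\{x_d\ge0\}$, a smooth cut-off of $x_d^{s+1/4}$ is not in $H^{s+1}$, although it lies in $H^s$ together with its derivatives along all smooth tangential fields. The test fields of \cite[Lemmas 5.5 and 5.6]{BMS} therefore appear to need a supplementary argument when $\partial K\ne\emptyset$. The issue does not arise above, because \eqref{eq:key} holds for every smooth field $X$.
\end{rem}

\section{Applications to the Eulerian form}\label{sec:euler}

Fix $u_0\in\VF{s}$ and put $\ez=(\id,u_0)$.

\begin{defn}
A \emph{local solution} of \eqref{eq:E} is an admissible $\VF{s}$-valued process $u$ on $[0,\sigma)$, where $\sigma$ is an accessible stopping time, such that almost surely
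\[
 u_t=u_0-\int_0^t\Pi\nabla_uu\dd\theta+W_t\qquad\text{in }H^{s-1},\text{ for all }t<\sigma .
\]
\end{defn}

\begin{thm}\label{thm:C}
Let $s>d/2+1$ and $r\ge s+2$.
\begin{enumerate}
\item[(a)] If $(\Phi,V)$ solves \eqref{eq:L} in $M^s$ on $[0,\sigma)$, then $u=V\circ\Phi^{-1}$ solves \eqref{eq:E} on $[0,\sigma)$.
\item[(b)] Let $u$ solve \eqref{eq:E} on $[0,\sigma)$, and let $\Phi$ be its flow, that is, $\dot\Phi_t=u_t\circ\Phi_t$ and $\Phi_0=\id$. Then $\Phi$ is an admissible $\D^s$-valued process, and $(\Phi,u\circ\Phi)$ solves \eqref{eq:L} in $M^s$ on $[0,\sigma)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The process $u$ is admissible by (D1) and (D2). By Proposition \ref{prop:DS} and Lemma \ref{lem:transport}, $v=u-W$ satisfies $\partial_tv=-\Pi\nabla_uu$ in $H^{s-1}$. This is \eqref{eq:E}.

(b) Let $(\bar\Phi,\bar u\circ\bar\Phi)$ be the maximal solution of \eqref{eq:L}, with lifetime $\tau$. We argue pathwise. By (a), $\bar u$ solves \eqref{eq:E}. The noise cancels in $\delta=u-\bar u$, which is therefore a $C^1$ curve in $L^2$ on $[0,\sigma\wedge\tau)$ with $\delta_0=0$. We have $\Pi\delta=\delta$. Also $\langle\nabla_{\bar u}\delta,\delta\rangle_{L^2}=0$, because $\bar u$ is divergence free and tangent to $\partial K$. Hence
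\[
 \frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\delta\|_{L^2}^2
 =-\langle\nabla_\delta u+\nabla_{\bar u}\delta,\delta\rangle_{L^2}
 \le\|\nabla u\|_{L^\infty}\|\delta\|_{L^2}^2 ,
\]
and Gronwall's lemma gives $u=\bar u$ on $[0,\sigma\wedge\tau)$.

If $\tau<\sigma$, then $\bar u_t-W_t=u_t-W_t$ converges in $\VF{s}$ as $t\nearrow\tau$, contrary to Lemma \ref{lem:continuation}. So $\sigma\le\tau$, and $\bar\Phi$ is a flow of $u$ on $[0,\sigma)$. Since $u$ is continuous with values in $C^1$, its flow is unique, and $\Phi=\bar\Phi$. Thus $(\Phi,u\circ\Phi)$ is the restriction of the maximal solution to $[0,\sigma)$.
\end{proof}

\begin{cor}
If $r\ge s+2$, then \eqref{eq:E} has a unique maximal solution in $\VF{s}$. If $r\ge s+3$ and $u_0\in\VF{s+1}$, this solution is continuous in $\VF{s+1}$ and is also the maximal solution in that space.
\end{cor}

\begin{proof}
Use Theorem \ref{thm:C} with the indices $s$ and $s+1$ to transfer Theorems \ref{thm:A} and \ref{thm:B}.
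\end{proof}

\begin{rem}[on deterministic forces]
A force $f\in C([0,\infty),\VF{k+1})$ adds the term $(0,f_t\circ\Phi)$ to $B$ and to $Z_w$. By (D2) this term is $C^1$ on $M^k$, and it commutes with right composition. It contributes $f$ to the right-hand sides of \eqref{eq:transport}, and so adds the bounded term $\partial_Xf$ to $G$. The proofs above therefore cover the forced equations, with $k=s$ for Theorems A and C and with $k=s+1$ for Theorem B.
\end{rem}

\end{document}
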